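\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Kolmogorov equations with perturbed drifts]
{A short proof of higher integrability for Kolmogorov equations
with perturbed drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short self-contained proof of the theorem of Bogachev, Kosov and
Shaposhnikov on the integrability of stationary densities for Orlicz-integrable
perturbations of a diffusion generator satisfying the condition
$CD(\theta,\infty)$. All three of its assertions, with better constants, follow
from one inequality between the perturbed and the unperturbed measure of a set.
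This inequality is derived from Hamilton's gradient estimate and Jensen's
inequality, with no use of hypercontractivity. A variant of the argument gives
the optimal exponent for bounded perturbations.
\end{abstract}

\maketitle

\section{Introduction}

The standard Gaussian measure $\gamma$ is invariant for the Ornstein--Uhlenbeck
operator $L\varphi=\Delta\varphi-\langle x,\nabla\varphi\rangle$. When a vector
field $v$ is added to the drift, its role passes to a probability solution $\nu$
of the stationary Kolmogorov equation
\begin{equation}\label{FPK}
\int \bigl[L\varphi+\langle v,\nabla\varphi\rangle\bigr]\,d\nu=0
\quad\forall\,\varphi\in C_0^\infty .
\end{equation}
One would like to compare $\nu$ with $\gamma$ by estimates that do not involve
the dimension. The following results hold in infinite dimensions as well
(for the general theory, see \cite{BKRS}):

$\bullet$ for bounded $v$, Shigekawa \cite{Shig87} constructed a solution
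$\nu=f\cdot\gamma$ with $f$ in the Gaussian Sobolev class $W^{2,1}(\gamma)$;

$\bullet$ Bogachev and R\"ockner \cite{BR95} showed that every solution with
$|v|\in L^2(\nu)$ has the form $f\cdot\gamma$ with $\sqrt f\in W^{2,1}(\gamma)$;
the case $|v|\in L^1(\nu)$ is studied in \cite{BSS19};

$\bullet$ if $\exp(c|v|^2)\in L^1(\gamma)$ with $c$ large enough, Hino
\cite{Hino98} obtained a solution with $f\in L^p(\gamma)$ for some $p>1$; see
\cite{Suzuki} for related results on metric measure spaces.

Bogachev, Kosov and Shaposhnikov \cite[Theorem~2.1]{BKS} estimated the tails of
$f$ for any symmetric diffusion generator satisfying $CD(\theta,\infty)$ with
$\theta>0$. If $\exp(c|v|^m)\in L^1(\nu)$ for some $c>0$, their bound on the
measure of $\{f\ge t\}$ is a power of $t$ for $m=2$ and has the form
$e^2\exp(-\sigma[\ln t]^{2/(1+2/m)})$ for $m>2$, with $m=\infty$ corresponding
to bounded~$v$. Their proof, the only one known to us, differentiates
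$\int T_s\varphi\,d\nu$ along the unperturbed semigroup~$T_s$. The derivative is
estimated by splitting the time interval, combining the reverse Poincar\'e
inequality with local hypercontractivity, and using H\"older's inequality and
moment bounds with an adapted exponent. The cases $m=2$ and $m>2$ are then
integrated separately, the second with one more parameter to be chosen, and
$m=\infty$ is reached by a limit.

This note contains two results:

(i) a simpler proof of that theorem (Theorem~\ref{main} and
Remark~\ref{constants}). We keep from \cite{BKS} the idea of a differential
inequality for $\int u\,d\nu$, where $u=T_s\varphi$. The new point is that the
drift and the gradient of $\ln u$ are both bounded by powers of the single
function $Z=c|v|^m+\ln(1/u)$, while $e^Zu$ does not depend on~$u$. Jensen's
inequality for the measure proportional to $u\cdot\nu$ then gives the
differential inequality at once. There are no parameters to choose, and one
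computation covers all $m\in[2,\infty]$;

(ii) a complement, not needed for (i), giving the optimal exponent for
$m=\infty$ and the optimal order of the exponent for large drifts when $m=2$
(Proposition~\ref{sharp}).

Curvature enters only through Lemma~\ref{ham}, which is known and whose short
proof we include. It is Hamilton's gradient estimate \cite{Ham}. Hino
\cite{Hino02} noticed that it also follows from the reverse logarithmic Sobolev
inequality (see the introduction of \cite{BGL15}), and Ledoux \cite{Led} applied
it to isoperimetric problems.

\section{Integrability of densities}

Our setting is a Markov triple $(E,\mu,\Gamma)$, as in \cite{BKS} and \cite{BGL}.
Thus $\mu$ is a probability measure, $\{T_s\}_{s\ge0}$ is a symmetric strongly
continuous Markov semigroup on $L^2(\mu)$ with generator $L$, and
$T_s\varphi\to\int\varphi\,d\mu$ in measure as $s\to\infty$. The test functions
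form an algebra $\mathcal A\subset\mathcal D(L)$ of bounded functions, which
contains the constants, is dense in $L^2(\mu)$, and is preserved by $L$, by
smooth compositions and by~$T_s$. (The right to use $T_s\varphi$ as a test
function is tacit in \cite{BKS}; see Remark~\ref{algebra}.) On $\mathcal A$ we set
$$
2\Gamma(\varphi,\eta)=L(\varphi\eta)-\varphi L\eta-\eta L\varphi,\qquad
2\Gamma_2(\varphi)=L\Gamma(\varphi)-2\Gamma(\varphi,L\varphi),
$$
where $\Gamma(\varphi)=\Gamma(\varphi,\varphi)$. The operator $L$ is a diffusion,
so for smooth $\Psi$
$$
L\Psi(\varphi)=\Psi'(\varphi)L\varphi+\Psi''(\varphi)\Gamma(\varphi),\qquad
\Gamma(\Psi(\varphi),\eta)=\Psi'(\varphi)\Gamma(\varphi,\eta).
$$
Throughout we assume the condition $CD(\theta,\infty)$ with $\theta>0$, that is,
$\Gamma_2(\varphi)\ge\theta\,\Gamma(\varphi)$ for all $\varphi\in\mathcal A$.
The model case is the Ornstein--Uhlenbeck operator on $\mathbb R^d$, with
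$\theta=1$, $\Gamma(\varphi)=|\nabla\varphi|^2$, and $\mathcal A$ spanned by the
constants and the Schwartz functions.

Let $\mathcal A_1$ be the set of $\varphi\in\mathcal A$ such that
$\delta\le\varphi\le1$ for some $\delta>0$, and let
$a(s)=(e^{2\theta s}-1)/(2\theta)$. Then $a'=1+2\theta a$, and therefore
\begin{equation}\label{time}
\int_0^\infty\frac{ds}{\sqrt{a(s)}}
=\int_0^\infty\frac{da}{\sqrt a\,(1+2\theta a)}=\frac{\pi}{\sqrt{2\theta}} .
\end{equation}

\begin{lemma}[Hamilton's estimate]\label{ham}
If $\varphi\in\mathcal A_1$ and $u=T_s\varphi$, then
$$
a(s)\,\Gamma(u)\le u^2\ln(1/u).
$$
\end{lemma}

\begin{proof}
Put $g=\ln u$ and $D=\partial_s-L$. We have $Du=0$, so the chain rule and the
definitions of $\Gamma$ and $\Gamma_2$ give
\begin{gather*}
Dg=\Gamma(g),\qquad D\Gamma(g)=2\Gamma(g,\Gamma(g))-2\Gamma_2(g),\\
D(u\eta)=u\,[D\eta-2\Gamma(g,\eta)].
\end{gather*}
Hence $D(ug)=-u\Gamma(g)$ and $D(u\Gamma(g))=-2u\Gamma_2(g)$. The function
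$Q_s=u\,[a\Gamma(g)+g]=a\Gamma(u)/u+u\ln u$ thus satisfies
$$
DQ_s=u\,[(a'-1)\Gamma(g)-2a\Gamma_2(g)]=2au\,[\theta\Gamma(g)-\Gamma_2(g)]\le0 .
$$
It follows that $\frac{d}{dr}T_{s-r}Q_r=T_{s-r}DQ_r\le0$, whence
$Q_s\le T_sQ_0=T_s(\varphi\ln\varphi)\le0$.
The time derivatives exist in $L^1(\mu)$: the functions $u$ and $Lu$ are
continuously differentiable in $L^\infty(\mu)$ because all $L^k\varphi$ are
bounded, and $\|\Gamma(\eta)\|_1\le\|\eta\|_2\|L\eta\|_2$ on~$\mathcal A$.
\end{proof}

\subsection{Orlicz-integrable drifts}

For a probability measure $\nu$ and $m<\infty$, the Orlicz norm associated with
$\psi_m(t)=e^{t^m}-1$ is
$$
\|w\|_{L_{\psi_m}(\nu)}
=\inf\Bigl\{\lambda>0\colon \int e^{(|w|/\lambda)^m}\,d\nu\le2\Bigr\}.
$$
For $m=\infty$ this symbol stands for the norm of $L^\infty(\nu)$, and $1/m=0$.

The next theorem contains \cite[Theorem~2.1]{BKS}; the constants are compared in
Remark~\ref{constants}. For solutions of \eqref{FPK} one takes $w=|v|$.

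\begin{theorem}\label{main}
Let $\nu=f\cdot\mu$ be a probability measure and let $w\ge0$ be a measurable
function with $\|w\|_{L_{\psi_m}(\nu)}\le\lambda$, where $2\le m\le\infty$ and
$0<\lambda<\infty$. Suppose that
\begin{equation}\label{hyp}
\int L\varphi\,d\nu\le\int w\sqrt{\Gamma(\varphi)}\,d\nu
\quad\forall\,\varphi\in\mathcal A .
\end{equation}
Set $\beta=\frac12+\frac1m$ and $K=\pi\lambda/\sqrt{2\theta}$. Then every
measurable set $A$ with $\nu(A)>0$ satisfies
\begin{equation}\label{key}
\int_{\ln(2/\nu(A))}^{\ln(2/\mu(A))}\frac{dy}{y^{\beta}}\le K .
\end{equation}
This has the following consequences.

{\rm (i)} If $m=2$ and $0<\sigma\le e^{-K}$, then $\nu(A)\le2[\mu(A)]^\sigma$
for all measurable~$A$,
$$
\mu(f\ge t)\le2\,t^{-\frac1{1-\sigma}}\quad\forall\,t>0,
$$
and $f\in L^p(\mu)$ whenever $p<\frac1{1-\sigma}$.

{\rm (ii)} If $2<m\le\infty$, then
$$
\mu(f\ge t)\le2\exp\bigl(-K^{-1/\beta}[\ln t]^{1/\beta}\bigr)\quad\forall\,t>1,
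$$
and $\exp\bigl(\varepsilon[\ln\max\{f,1\}]^{1/\beta}\bigr)\in L^1(\mu)$ whenever
$\varepsilon<K^{-1/\beta}$.
\end{theorem}

\begin{proof}
Put $h=(w/\lambda)^m$ if $m<\infty$ and $h=0$ if $m=\infty$, so that
$\int e^h\,d\nu\le2$. Take $\varphi\in\mathcal A_1$ and set
$$
u=T_s\varphi,\qquad F(s)=\int u\,d\nu,\qquad y(s)=\ln\frac2{F(s)},\qquad
Z=h+\ln\frac1u .
$$
Since $e^Zu=e^h$, Jensen's inequality for the probability measure
$F^{-1}u\cdot\nu$ gives, for $0\le b\le1$,
\begin{equation}\label{jensen}
\frac1F\int Z^b\,u\,d\nu\le\Bigl(\frac1F\int Z\,u\,d\nu\Bigr)^{b}
\le\Bigl(\ln\Bigl[\frac1F\int e^Zu\,d\nu\Bigr]\Bigr)^{b}\le y^b .
\end{equation}
Both terms of $Z$ are nonnegative. Hence $w\le\lambda Z^{1/m}$ $\nu$-a.e.\
(with $Z^0=1$), and $\sqrt{\Gamma(u)}\le a^{-1/2}Z^{1/2}u$ by Lemma~\ref{ham}.
Using \eqref{hyp} for $-u$ and then \eqref{jensen} with $b=\beta$, we obtain
for $s>0$
$$
y'=-\frac1F\int Lu\,d\nu\le\frac1F\int w\sqrt{\Gamma(u)}\,d\nu
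\le\frac{\lambda}{\sqrt a}\cdot\frac1F\int Z^\beta u\,d\nu
\le\frac{\lambda}{\sqrt a}\,y^\beta .
$$
Divide by $y^\beta$ and integrate over $(0,\infty)$. By \eqref{time},
$$
\int_{y(0)}^{y(\infty)}\frac{dy}{y^\beta}\le K,\qquad\text{where}\quad
F(0)=\int\varphi\,d\nu,\quad F(\infty)=\int\varphi\,d\mu .
$$
Letting $\varphi$ tend to the indicator $I_A$ in measure, we arrive at
\eqref{key} by dominated convergence. For instance, one can use the functions
$\frac1n+(1-\frac1n)\chi(\eta_n)$, where $\eta_n\in\mathcal A$ converge to $I_A$
in $L^2(\mu)$ and $\chi\colon\mathbb R\to[0,1]$ is smooth with $\chi(0)=0$,
$\chi(1)=1$.

It remains to read off (i) and (ii). Write $A_t=\{f\ge t\}$. We may assume that
$\mu(A_t)>0$, and we have $\nu(A_t)\ge t\mu(A_t)$.

If $m=2$, then \eqref{key} says that $\ln(2/\mu(A))\le e^K\ln(2/\nu(A))$, so
$\nu(A)/2\le[\mu(A)/2]^\sigma$. For $A=A_t$ this yields
$t\,[\mu(A_t)/2]^{1-\sigma}\le1$.

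If $m>2$, $t>1$ and $A=A_t$, then the interval in \eqref{key} has length at
least $\ln t$, and the integrand is smallest at its right end. Thus
$$
\ln t\le K\,[\ln(2/\mu(A_t))]^\beta .
$$
These are the two tail bounds. The integrability assertions follow by
integrating them.
\end{proof}

\begin{remark}\label{constants}
Theorem~2.1 of \cite{BKS} states the same bounds with $\lambda$ equal to the norm
of $w$, with the factor $e^2$ in place of $2$, and with the exponents
\begin{gather*}
\sigma_2=e^{-K_0},\qquad
\sigma_m=\frac{1-2/m}{1+2/m}\bigl(K_0(1-2/m)\bigr)^{-\frac2{1+2/m}}
\quad(2<m\le\infty)
\end{gather*}
in place of $\sigma$ and $K^{-1/\beta}$, where
$K_0=2\pi\lambda/\sqrt\theta=2\sqrt2\,K$. Clearly $\sigma_2<e^{-K}$. For $m>2$ we
have $1+2/m=2\beta$ and $1-2/m=2(1-\beta)$, so
$$
\sigma_m^{-\beta}=2\beta^\beta(1-\beta)^{1-\beta}K_0\ge K_0>K
$$
by the convexity of $x\ln x$. Hence $\sigma_m<K^{-1/\beta}$, and all three
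assertions of that theorem follow. In the degenerate case where the norm of $w$
is zero, letting $\lambda\to0$ in \eqref{key} gives $\nu\le\mu$, that is, $f=1$.
\end{remark}

\begin{remark}\label{algebra}
The inclusion $T_s\mathcal A\subset\mathcal A$ is not listed among the assumptions
of \cite{BKS}, but the proof there starts by applying \eqref{hyp} to
$\pm T_s\varphi$. If $\mathcal A$ is not invariant, then \eqref{hyp} has to be
understood, there and here, as including these functions. The proof of
Theorem~\ref{main} uses no others and remains unchanged. Lemma~\ref{ham} can
then be taken from the reverse logarithmic Sobolev inequality
$a(s)\Gamma(u)/u\le T_s(\varphi\ln\varphi)-u\ln u$, where $u=T_s\varphi$
\cite[Theorem~5.5.2]{BGL}, which holds in the same setting as the two
inequalities that \cite{BKS} quotes from that book.
\end{remark}

\subsection{Optimal exponents}

The constants can be improved further by testing \eqref{hyp} on a concave power
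of $u$ instead of $u$ itself. This is an analytic counterpart of the usual
combination of Girsanov's theorem with H\"older's inequality. The device of a
time-dependent exponent goes back to Gross \cite{Gross}.

\begin{proposition}\label{sharp}
Let the hypotheses of Theorem~{\rm\ref{main}} hold.

{\rm (i)} If $m=2$, then assertion {\rm(i)} of that theorem is also true for
$$
\sigma=\frac{2\theta}{e\,(2\theta+\lambda^2)} .
$$

{\rm (ii)} If $m=\infty$, then
$$
\mu(f\ge t)\le\exp\Bigl(-\frac{\theta}{2\lambda^2}
\Bigl[\ln t+\frac{\lambda^2}{2\theta}\Bigr]^2\Bigr)
\quad\text{for }\ \ln t>\frac{\lambda^2}{2\theta},
$$
and $\exp\bigl(\varepsilon[\ln\max\{f,1\}]^2\bigr)\in L^1(\mu)$ whenever
$\varepsilon\le\theta/(2\lambda^2)$.
\end{proposition}

\begin{proof}
Fix $p>1$ and let $r(s)=1+[(p-1)(1+e^{-\theta s})]^{-1}$. This function increases
to $p/(p-1)$. Writing $x=e^{-\theta s}$, we find
$$
(p-1)(r-1+ar')=\frac1{1+x}+\frac{1-x}{2x(1+x)}=\frac1{2x}.
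$$
Let $u=T_s\varphi$ with $\varphi\in\mathcal A_1$, $g=\ln u$ and $U=u^{1/r}$.
Lemma~\ref{ham} says that $-g\ge a\Gamma(g)$, so
$$
(\partial_s-L)U=\frac U{r^2}\bigl[(r-1)\Gamma(g)-r'g\bigr]
\ge\frac{e^{\theta s}}{2(p-1)}\,\frac{\Gamma(U)}U .
$$
For $F=\int U\,d\nu$, inequality \eqref{hyp} applied to $-U$ now gives
$$
-F'\le\int\Bigl[w\sqrt{\Gamma(U)}
-\frac{e^{\theta s}}{2(p-1)}\frac{\Gamma(U)}U\Bigr]d\nu
\le\frac{p-1}2\,e^{-\theta s}\int w^2U\,d\nu .
$$
By \eqref{jensen} with $U$ in place of $u$ and $b=2/m$, the function $y=\ln(2/F)$
satisfies $y'\le\frac12(p-1)\lambda^2e^{-\theta s}y^{2/m}$. Integrating and
letting $\varphi\to I_A$ as before, we obtain
\begin{equation}\label{key2}
\int_{\ln(2/\nu(A))}^{\ln(2/\mu(A)^{1-1/p})}\frac{dy}{y^{2/m}}
\le\frac{(p-1)\lambda^2}{2\theta}.
\end{equation}

If $m=2$, take $p=1+2\theta/\lambda^2$. Then \eqref{key2} implies
$(1-1/p)\ln(2/\mu(A))\le e\ln(2/\nu(A))$, that is,
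$\nu(A)/2\le[\mu(A)/2]^\sigma$, and we conclude as in Theorem~\ref{main}.

If $m=\infty$, then \eqref{key2} for $A=\{f\ge t\}$ yields
$$
\mu(f\ge t)\le t^{-p}\exp\bigl(p(p-1)\lambda^2/(2\theta)\bigr).
$$
The choice $p=\frac12+\theta\lambda^{-2}\ln t$ gives the stated bound. This bound
is at most $t^{-1/2}\exp(-\theta[\ln t]^2/(2\lambda^2))$, which implies the
integrability assertion, including its endpoint.
\end{proof}

Gaussian measures on the line show that these exponents cannot be substantially
improved. The first of the two examples is taken from \cite{BKS}.

\begin{example}
Let $\mu=\gamma$ on $\mathbb R$, so that $\theta=1$. For the constant field
$v=\lambda$, equation \eqref{FPK} is solved by the measure with density
$f(x)=\exp(\lambda x-\lambda^2/2)$. Here
$\exp(\varepsilon[\ln\max\{f,1\}]^2)$ is not $\gamma$-integrable for any
$\varepsilon>1/(2\lambda^2)$, so the range of $\varepsilon$ in
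Proposition~\ref{sharp}(ii) is exact.

The centered Gaussian measure $\nu$ with variance $\tau^2>1$ solves \eqref{FPK}
with $v(x)=(1-\tau^{-2})x$. We can take $m=2$, $w(x)=|x|$ and
$\lambda^2=8\tau^2/3$. A bound $\nu(A)\le C[\gamma(A)]^\sigma$ for all half-lines
$A$ forces $\sigma\le\tau^{-2}=8/(3\lambda^2)$. Thus the order $\lambda^{-2}$ in
Proposition~\ref{sharp}(i) is optimal as $\lambda\to\infty$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BGL}
D. Bakry, I. Gentil, M. Ledoux,
Analysis and geometry of Markov diffusion operators,
Grundlehren Math. Wiss. 348, Springer, Cham, 2014.

\bibitem{BGL15}
D. Bakry, I. Gentil, M. Ledoux,
On Harnack inequalities and optimal transportation,
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 14 (2015), 705--727; arXiv:1210.4650.

\bibitem{BKS}
V.I. Bogachev, E.D. Kosov, A.V. Shaposhnikov,
Regularity of solutions to Kolmogorov equations with perturbed drifts,
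Potential Anal. 58 (2023), 681--702; arXiv:2104.04674
(whose numbering we follow).

\bibitem{BKRS}
V.I. Bogachev, N.V. Krylov, M. R\"ockner, S.V. Shaposhnikov,
Fokker--Planck--Kolmogorov equations, Amer. Math. Soc., Providence, RI, 2015.

\bibitem{BR95}
V.I. Bogachev, M. R\"ockner,
Regularity of invariant measures on finite and infinite dimensional spaces and
applications, J. Funct. Anal. 133 (1995), 168--223.

\bibitem{BSS19}
V.I. Bogachev, A.V. Shaposhnikov, S.V. Shaposhnikov,
Log-Sobolev-type inequalities for solutions to stationary
Fokker--Planck--Kolmogorov equations,
Calc. Var. Partial Differential Equations 58 (2019); arXiv:1805.09467.

\bibitem{Gross}
L. Gross, Logarithmic Sobolev inequalities,
Amer. J. Math. 97 (1975), 1061--1083.

\bibitem{Ham}
R.S. Hamilton, A matrix Harnack estimate for the heat equation,
Comm. Anal. Geom. 1 (1993), 113--126.

\bibitem{Hino98}
M. Hino, Existence of invariant measures for diffusion processes on a Wiener
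space, Osaka J. Math. 35 (1998), 717--734.

\bibitem{Hino02}
M. Hino, On short time asymptotic behavior of some symmetric diffusions on
general state spaces, Potential Anal. 16 (2002), 249--264.

\bibitem{Led}
M. Ledoux, From concentration to isoperimetry: semigroup proofs,
Contemp. Math. 545 (2011), 155--166.

\bibitem{Shig87}
I. Shigekawa, Existence of invariant measures of diffusions on an abstract
Wiener space, Osaka J. Math. 24 (1987), 37--59.

\bibitem{Suzuki}
K. Suzuki, Regularity and stability of invariant measures for diffusion
processes under synthetic lower Ricci curvature bounds, arXiv:1812.00745.

\end{thebibliography}

\end{document}
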